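\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Visible tangle decompositions of alternating links]{Visible tangle decompositions of alternating links with any number of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sphere that splits an alternating link into two essential tangles need not be visible in an alternating diagram. For tangles with two strings, Hass, Thompson and Tsvietkova showed that a hidden sphere forces a visible one unless the link is pseudo-Montesinos. We extend their theorem to any number of strings and to surfaces of any genus. An essential, meridionally incompressible surface with $2n$ punctures forces a visible decomposition into two essential alternating tangles with at most $n$ strings, unless the diagram is obtained by inserting trivial tangles into a template from a finite list depending only on $n$. Exceptions occur for every $n\geq 2$, and we list the templates for $n\le 3$. We also show that the least number of strings in a visible essential decomposition is a link invariant, given by a minimal cut in the diagram.
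\end{abstract}

\maketitle

\section{Overview}

We first fix terminology, and then describe earlier work and our results.

Throughout, $L\subset S^3$ is a non-trivial prime non-split alternating link with bridge number $b(L)$, and $D$ is a reduced alternating diagram of $L$. A \textit{punctured surface} is a closed connected surface $F\subset S^3$ transverse to $L$. Its \textit{punctures} are the points of $F\cap L$, if there are any. Isotopies of surfaces preserve $L$.

A \textit{c-disk} for $F$ is a disk $E$ with $E\cap F=\partial E$, meeting $L$ transversely in at most one interior point, such that $\partial E$ bounds no disk in $F$ with at most one puncture. Suppose $\chi(F-L)<0$. Then $F$ is \textit{essential} if it has no c-disk disjoint from $L$, and \textit{c-essential} if it has no c-disk at all. The latter term is due to Tomova; Menasco calls such surfaces incompressible and pairwise incompressible.

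An essential sphere with $2n$ punctures is an \textit{essential $n$-string decomposition}. It splits $L$ into two tangles, each consisting of $n$ arcs and possibly some closed components. For $n=2$ it is a \textit{Conway sphere}. A sphere is \textit{visible} if it is obtained by capping off a simple closed curve in the diagram with one disk above and one below. Both of its tangles are then alternating. A tangle is \textit{trivial} if it consists of arcs that are simultaneously parallel into the boundary. Trivial 2-string tangles are called \textit{rational}.

Decompositions into prime tangles go back to Kirby and Lickorish \cite{KL, Li}. For alternating links, Menasco \cite{Me84} showed that a Conway sphere is either visible or has one specific hidden form, and Thistlethwaite \cite{Th} showed that this distinction does not depend on the alternating diagram. Hass, Thompson and Tsvietkova \cite[Theorem 3.1]{HTT21} proved that if $L$ has a Conway sphere, then some Conway sphere is visible, except when $D$ is a standard pseudo-Montesinos diagram. These are the diagrams obtained from the usual diagram of the Borromean rings by replacing the four crossings on one component with rational tangles. They also proved that no Conway sphere is visible in that case. We ask what happens for more than two strings, where the hidden forms multiply.

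Purcell and Tsvietkova \cite{PT} extended Menasco's description of Conway spheres to weakly generalized alternating links. For surfaces with more punctures, Menasco \cite{Me85} gave criteria for a given surface in standard position to be c-essential, and surfaces of fixed genus are counted in \cite{HTT17}. Blair, Futer and Tomova \cite{BFT} showed that for highly twisted diagrams, c-essential meridional surfaces of small complexity are visible spheres. More recently, McKay and Meier \cite{MM} showed that alternating tangle diagrams display splittings along vertical disks, and Riley and Taylor \cite{RT} found essential tangle decompositions in certain non-alternating diagrams. We know of no earlier version of the theorem of \cite{HTT21} for more than two strings.

Our main result, Theorem \ref{Main}, is such a version, with no restriction on the number of punctures, the genus or the twisting. A c-essential surface of genus $g$ with $2n$ punctures can be isotoped off a visible c-essential sphere with at most $2n$ punctures, unless $D$ is what we call a pseudo-Montesinos diagram of order $n$. In the exceptional case $b(L)\le 5n+4g-4$. The theorem also says exactly when an essential decomposition with at most $n$ strings is visible, in terms of subgraphs of $D$ that we call cores, and it shows that the answer is the same in all reduced alternating diagrams of $L$. As a consequence, a closed essential surface of genus $n$ forces a visible essential decomposition with at most $n$ strings as soon as $b(L)>5n-4$ (Corollary \ref{Euler}).

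For $n=2$ we recover the theorem of \cite{HTT21} in a stronger form: its exceptional links have no visible essential decomposition with any number of strings (Corollary \ref{Two}). For $n=3$ there are three further templates (Theorem \ref{Three}). For $n\geq3$ we do not claim that every pseudo-Montesinos diagram lacks a visible decomposition; the cores decide this in each case. However, for every $n\ge2$ there is a link that has an essential $n$-string decomposition and no visible essential decomposition at all (Theorem \ref{Circles}).

The proofs use Menasco's standard position, and the idea from \cite[Proposition 3.2]{HTT21} of using a hidden surface as a barrier for a visible sphere beside it. We add two ingredients. The first is the notion of a core, which turns visibility into a minimal cut problem. The second is an inequality: each piece into which a standard surface cuts the diagram has no more ends than the surface has punctures (Proposition \ref{Ends}). It is this inequality that keeps the number of strings from growing.

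Section \ref{Standard} sets up standard position, and Section \ref{Decompositions} proves the main theorem. Section \ref{Small} treats two and three strings, and Section \ref{Great} constructs the exceptional examples.

\section{Punctured surfaces and standard position}\label{Standard}

The techniques of this preliminary section are Menasco's \cite{Me84, Me85}; see also \cite[Section 2]{HTT17}. We include proofs because we need relative versions.

Regard $D$ as a 4-valent graph in the projection sphere $Q$. For a set $X$ of crossings, let $\delta(X)$ be the number of edges with exactly one endpoint in $X$. By \cite[Theorem 1]{Me84}, a reduced alternating diagram represents a prime non-split link exactly when it is connected and
\begin{equation}\label{Four}
\delta(X)\geq 4\quad\text{for every non-empty proper set $X$ of crossings.}
\end{equation}

Put a small ball, called a \textit{bubble}, at each crossing. The link follows $D$ outside the bubbles. At each bubble it has an \textit{overpass} on the upper hemisphere and an \textit{underpass} on the lower one, and these are joined by the vertical \textit{axis} of the bubble. Let $S_+$ and $S_-$ be the spheres obtained from $Q$ by replacing the equatorial disks with the upper and lower hemispheres respectively. Let $B_+$ be the ball above $S_+$ and $B_-$ the ball below $S_-$.

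A surface $E$ transverse to the axes can be made transverse to $S_\pm$ so that it meets each bubble in a stack of \textit{saddles}, one for each point of $E$ on the axis. The boundary of a saddle consists of two \textit{upper arcs}, one on each side of the overpass, and two \textit{lower arcs}, one on each side of the underpass. We call the components of $E\cap S_+\cap S_-$ \textit{gaps}. All punctures lie on gaps, and a gap is \textit{odd} if it has an odd number of them. Since $D$ alternates, we have Menasco's parity rule.

\begin{itemize}
\item[(P)] Suppose both endpoints of a gap lie on saddles. The overpasses at its two endpoints lie on the same side of the component of $E\cap S_+$ containing the gap if and only if the gap is odd. The same holds for the underpasses and $E\cap S_-$.
\end{itemize}

We say that $E$ is \textit{standard} if every component of $E\cap B_+$ and of $E\cap B_-$ is a disk meeting each bubble in at most one arc. These components are the \textit{upper} and \textit{lower disks}. For a punctured surface, their boundaries are the \textit{upper} and \textit{lower curves}. We also apply the definition to a c-disk for a standard surface, keeping the boundary of the c-disk off the bubbles. The \textit{complexity} of $E$ is the pair consisting of its number of saddles and the total number of components of $E\cap S_+$ and $E\cap S_-$, ordered lexicographically.

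\begin{lemma}\label{Surgery}
Let $F$ be c-essential.
\begin{enumerate}
\item $F$ does not lie in a ball that misses $L$ or meets it in one unknotted arc.
\item Let $M$ be a disk with $M\cap F=\partial M$ and $|M\cap L|\le1$. Then $\partial M$ bounds a disk $F_1\subset F$ with as many punctures as $M$, and $(F-F_1)\cup M$ is isotopic to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of $L$ in such a ball has abelian fundamental group, whereas $\pi_1(F-L)$ is non-abelian and injects. This gives (1). In (2), $M$ is not a c-disk, so $\partial M$ bounds a disk $F_1$ with at most one puncture. By parity the sphere $M\cup F_1$ has zero or two punctures. Since $L$ is prime and non-split, this sphere bounds a ball as in (1). By (1), $F-F_1$ lies outside the ball, which therefore guides the isotopy.
\end{proof}

\begin{lemma}\label{Normal}
Let $F_0$ be a standard punctured surface, or the empty set. Let $\mathcal E$ be either the set of surfaces disjoint from $F_0$ and isotopic to a given c-essential surface, or the set of c-disks on a given side of $F_0$. Then any $E\in\mathcal E$ of least complexity is standard.
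\end{lemma}

\begin{proof}
Let $M$ be a disk disjoint from $F_0$, with $M\cap E=\partial M$ and $|M\cap L|\le1$. Then $\partial M$ bounds a disk $E_1\subset E$ such that $(E-E_1)\cup M\in\mathcal E$. This follows from Lemma \ref{Surgery} in the first case and from parity in the second. We call this replacement surgery along $M$.

The surface $F_0$ cuts $B_+$ into balls. If a component of $E\cap B_+$ is not a disk, then $E\cap B_+$ has a compressing disk in one of these balls, and surgery along it lowers the complexity. So all components of $(E\cup F_0)\cap B_+$ are disks, and they are dual to a tree.

Suppose one of them meets a bubble twice. A path across the upper hemisphere gives a walk in the tree that repeats an edge, and so backtracks somewhere. Thus two neighboring upper arcs lie on one disk. This disk belongs to $E$, as $F_0$ is standard. Join the two arcs by a path $\alpha$ in the hemisphere and a path $\beta$ in the disk. The loop $\alpha\cup\beta$ bounds a disk $M\subset B_+$ whose interior misses $E\cup F_0$.

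If the two arcs are on the same side of the overpass, extend $M$ between their saddles to the axis. Pushing $E$ across $M$ removes two saddles. Otherwise both arcs belong to the top saddle. Extend $M$ by a disk in the bubble bounded by $\alpha$ and a path in that saddle missing the axis. Now $M$ meets $L$ once. The path can pass on either side of the axis, and for one of the two choices $E_1$ contains the center of the saddle. Surgery then removes a saddle. Both cases contradict minimality. The argument for $B_-$ is the same.
\end{proof}

In particular, every c-essential surface is isotopic to a standard one, which we call a \textit{standard position} of it. A standard punctured surface without saddles is a visible sphere. If there is a saddle, then by connectedness every upper and lower curve meets one.

\begin{lemma}[{compare \cite[Lemma 2]{Me84}}]\label{Odd}
Let $F$ be a standard punctured surface of genus $g$, with $2n$ punctures and $s>0$ saddles. Every upper or lower curve has at least two odd gaps. Hence there are at most $n$ curves of each kind, and $s\le 2n+2g-2$.
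\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_j$ be the gaps of an upper curve in cyclic order. In the tree dual to the lower curves in $S_-$, let $m_i$ be the midpoint of the edge dual to the curve containing $\alpha_i$. The gaps $\alpha_i$ and $\alpha_{i+1}$ end on the two lower arcs of one saddle. A path between these arcs across the underpass meets no lower curve twice, so it gives a non-constant geodesic from $m_i$ to $m_{i+1}$. By (P), the resulting closed path backtracks at $m_i$ only if $\alpha_i$ is odd. A non-constant closed path in a tree backtracks at least twice, which proves the first claim for upper curves. Lower curves are symmetric. Finally, $2-2g$ equals the total number of upper and lower disks minus $s$.
\end{proof}

We consider disks $\Delta\subset Q$ whose boundaries are transverse to $D$ and miss the bubbles. The points of $D\cap\partial\Delta$ are the \textit{ends} of $\Delta$. The visible sphere through $\partial\Delta$ bounds a ball $B(\Delta)$ containing $\Delta$. Let $\Gamma(\Delta)$ be the graph formed by the crossings and the whole edges of $D$ in $\Delta$. Call $\Delta$ \textit{solid} if $D\cap\Delta$ is connected and contains a crossing, and $\Gamma(\Delta)$ has no cut edge. The definition gives the following property.

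\begin{itemize}
\item[(S)] In a solid disk, a proper arc missing $D$ cuts off a subdisk disjoint from $D$. A proper arc crossing $D$ once does so on an edge leading to an end, and cuts off a subdisk containing only that end.
\end{itemize}

Let $F$ be a standard punctured surface. Let $K\subset Q$ be the union of its gaps and of the equatorial disks of the bubbles that contain saddles. Since $F$ is connected, so is $K$. The components of $Q-K$ are thus open disks, which we call the \textit{regions} of $F$. We shrink them slightly and treat them as disks in the sense above.

Each region lies on one side of $F$, so the two sides of a gap belong to different regions. Each end of a region leads either to a puncture or to a bubble containing saddles. In the second case we call it an \textit{over-corner} or an \textit{under-corner}, according to whether it continues as the overpass or the underpass. The two gaps next to an over-corner lie on different upper curves. The two gaps next to an under-corner lie on different lower curves.

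\begin{lemma}\label{Disk}
Let $F$ be a standard punctured surface with at most one saddle in each bubble. Let $V$ be the closure of a component of $S^3-F$, and suppose all regions in $V$ are solid. Let $E\subset V$ be a c-disk of least complexity.
\begin{enumerate}
\item Every gap of $E$ with both endpoints on $F$ has a puncture.
\item $E$ has a saddle.
\item If a component $A$ of $V\cap S_\pm$ is a disk, then $E\cap A$ contains no closed curve.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Normal}, $E$ is standard. No gap of $E$ is closed, since the two disks bounded by it would form a sphere in $E$.

(1) By (S), an unpunctured gap with both endpoints on $F$ is parallel in $Q-D$ to part of a gap of $F$. Boundary compress $E$ along an outermost such parallelism. We get disks $E'$ and $E''$ of smaller complexity, with $E'$ unpunctured, say. If $E'$ is not a c-disk, then $\partial E'$ bounds a disk in $F-L$. Then $\partial E''$ is isotopic to $\partial E$ in $F-L$, and $E''$ is a c-disk. Either way minimality is contradicted.

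(2) Suppose there is no saddle. By (1), $E$ has at most one gap. If it has none, then $\partial E$ lies in an upper or lower disk of $F$, which is impossible. So there is one gap, and it is punctured. By (S), its endpoints lie on either side of an end of a region. The curve $\partial E$ consists of one arc in an upper disk and one in a lower disk. The two endpoints therefore lie on the same upper curve and on the same lower curve, and the end is not a corner. It leads to a puncture of $F$, and $\partial E$ bounds a disk containing only this puncture, a contradiction.

(3) Say $A\subset S_+$, and let $C$ be an innermost closed curve of $E\cap A$. At each upper arc of $C$ the overpass lies outside $C$, for otherwise the other upper arc of the same saddle would lie inside $C$. By (P), every gap of $C$ is odd. So $C$ consists of one gap and one upper arc. This gap joins the two lower arcs of a saddle, and $E$ is not standard.
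\end{proof}

\section{Decomposition into two essential alternating tangles}\label{Decompositions}

A \textit{core} is a non-empty connected subgraph of $D$ that has no cut edge and contains a pair of opposite edges at each of its vertices. A simple closed curve in $Q$, transverse to $D$, \textit{separates two cores} if there is a core on each side of it. Let $v(D)$ be the least $n$ for which an essential $n$-string decomposition is visible in $D$, with $v(D)=\infty$ if there is none.

We call $D$ a \textit{pseudo-Montesinos diagram of order $n$} if there is a standard punctured surface with $2n$ punctures and at least one saddle, none of whose regions contains a core. Such a surface \textit{exhibits} $D$ as pseudo-Montesinos, and the part of $D$ outside its regions is the \textit{template}. The condition involves only saddles and gaps drawn on the diagram. In Section \ref{Small} we will see that for $n=2$ the template is the one in \cite{HTT21}.

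We can now state the main theorem.

\begin{theorem}\label{Main}
Let $D$ be a reduced alternating diagram of a prime non-split link $L$.
\begin{enumerate}
\item Let $F$ be a c-essential surface of genus $g$ with $2n$ punctures. Exactly one of the following holds.
\begin{enumerate}
\item $F$ can be isotoped off a visible c-essential sphere with at most $2n$ punctures. In particular, $v(D)\le n$.
\item Every standard position of $F$ exhibits $D$ as a pseudo-Montesinos diagram of order $n$.
\end{enumerate}
In case (b), $D$ is obtained from a template with at most $2n+2g-2$ crossings by inserting trivial tangles with at most $n$ strings each, and $b(L)\le 5n+4g-4$. For each $n$ there are only finitely many templates.
\item We have $v(D)\le n$ if and only if some curve meeting $D$ in at most $2n$ points separates two cores.
\item The number $v(D)$ is the same for all reduced alternating diagrams of $L$.
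\end{enumerate}
\end{theorem}

We prove the theorem through several propositions, starting with visible spheres. Let $\Delta$ be a disk with at least one end. There are three ways to simplify it.

\begin{itemize}
\item[(M1)] If $D\cap\Delta$ is disconnected, cut $\Delta$ along an arc that misses $D$ and has part of $D$ on each side.
\item[(M2)] If $D\cap\Delta$ is connected and $\Gamma(\Delta)$ has a cut edge, cut $\Delta$ along an arc that meets $D$ only in one point of that edge.
\item[(M3)] If $D\cap\Delta$ is connected and two adjacent edges at a crossing lead to ends, push $\partial\Delta$ inward across that crossing.
\end{itemize}

In (M1), both pieces have ends because $D$ is connected. In (M2), both pieces have at least four ends by \eqref{Four}, and together they have two more than $\Delta$. So in both moves each piece has fewer ends than $\Delta$. Both moves cut $B(\Delta)$ along a disk meeting $L$ at most once.

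Move (M3) keeps the number of ends and removes a crossing. The old and new visible spheres cobound a product in which $L$ is a braid, so they are isotopic.

A core in $\Delta$ is contained in one of the disks produced by any move. If no move applies, then either $D\cap\Delta$ is a single arc, or $\Delta$ is solid and $\Gamma(\Delta)$ is a core.

The next lemma is modeled on Thistlethwaite's description of alternating rational tangle diagrams \cite{Th}.

\begin{lemma}\label{Trivial}
If $\Delta$ has an end and contains no core, then the tangle in $B(\Delta)$ is trivial.
\end{lemma}

\begin{proof}
Use induction on the number of ends, and then on the number of crossings. A single arc is trivial, and otherwise a move applies. Move (M3) does not change the tangle up to homeomorphism. For (M1) and (M2), two trivial tangles glued along a disk with at most one puncture form a trivial tangle.
\end{proof}

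\begin{proposition}\label{NoDisk}
Let $\Delta$ be a disk with at least one end. In each of the following cases, $B(\Delta)$ contains no c-disk for its boundary.
\begin{enumerate}
\item $\Delta$ is solid and $\Gamma(\Delta)$ is a core.
\item $\Delta$ contains a core $H$, and no subdisk containing $H$ has fewer ends.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $E\subset B(\Delta)$ be a c-disk of least complexity. Consider the graph in $E$ whose vertices are the saddles and whose edges are the gaps joining saddles. It is non-empty by Lemma \ref{Disk}(2). A cycle in it would enclose an upper or lower disk disjoint from $\partial E$, contrary to Lemma \ref{Disk}(3). So it is a forest.

A component of the forest is a single vertex or has at least two leaves. Since $E$ has at most one puncture, some saddle therefore has three unpunctured gaps running to $\partial\Delta$. Let $x$ be its crossing. The three gaps start in three consecutive quadrants at $x$. Two consecutive ones, joined along the equator, form a proper arc in $\Delta$ crossing $D$ once. By (S), two adjacent edges at $x$ lead to ends. Hence $\Gamma(\Delta)$ is not a core.

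(2) The hypothesis excludes (M1) and (M2), and it is preserved by (M3). After applying (M3) as often as possible we are in case (1).
\end{proof}

\begin{proposition}\label{Cut}
The curve of a visible essential sphere separates two cores. Conversely, suppose a curve meets $D$ in as few points as possible among all curves that separate two cores. Then its visible sphere is c-essential.
\end{proposition}

\begin{proof}
A trivial tangle with at least two strings has compressible boundary, so the first claim follows from Lemma \ref{Trivial}. For the second, the curve meets $D$ at least four times by \eqref{Four}, and Proposition \ref{NoDisk}(2) applies on both sides.
\end{proof}

To compare different diagrams we need one fact about cores.

\begin{lemma}\label{Share}
Let $Y$ be a set of crossings with $\delta(Y)=4$ such that the subgraph spanned by $Y$ contains no core. Then two disjoint cores cannot both have a vertex in $Y$.
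\end{lemma}

\begin{proof}
Take a counterexample with $Y$ minimal, so that $|Y|\ge2$. If $Y$ is split into non-empty sets $Y_1$ and $Y_2$, the number of edges between them is $(\delta(Y_1)+\delta(Y_2)-4)/2\ge2$. The subgraph spanned by $Y$ is thus connected, has no cut edge, and has minimum degree at least two. It is not a core, so at some $x\in Y$ exactly two edges leave $Y$, and they are adjacent. Then $\delta(Y-x)=4$. By minimality, one of the two cores meets $Y$ only in $x$. That core has no pair of opposite edges at $x$, a contradiction.
\end{proof}

\begin{proposition}\label{Flype}
If $D'$ is another reduced alternating diagram of $L$, then $v(D')=v(D)$.
\end{proposition}

\begin{proof}
Any two reduced alternating diagrams of a prime link are related by flypes \cite{MT}. So it suffices to show $v(D')\le v(D)$ when $v(D)$ is finite and $D'$ is obtained by one flype.

There are disjoint disks $\Delta_1$ and $\Delta_2$, with four ends each, that contain all crossings but one, say $x$. The flype turns $\Delta_1$ over and moves $x$ to its other side. Turning $\Delta_2$ over instead gives the same diagram seen from the other side of $Q$, so the two disks play symmetric roles. We may assume that both contain crossings, since otherwise nothing changes. If both contain cores, then they also do so in $D'$, and $v(D')=2$ by Proposition \ref{Cut}.

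Assume then that $\Delta_1$ contains no core. Enlarge it to a disk $\Delta$ with four ends that also contains $x$, and let $Y$ be the set of crossings in $\Delta$. The flype is an isotopy of the link supported in $B(\Delta)$. Two adjacent edges at $x$ leave $Y$, so Lemma \ref{Share} applies to $Y$.

Take a curve meeting $D$ in $2v(D)$ points that separates cores $H_1$ and $H_2$. We may assume that $H_2$ has no vertex in $Y$. Let $X$ be the set of crossings on the side of $H_1$. If $X$ meets $Y$, then submodularity of $\delta$ and \eqref{Four} give
\[
\delta(X\cup Y)\le\delta(X)+\delta(Y)-\delta(X\cap Y)\le\delta(X),
\]
and we replace $X$ with $X\cup Y$. So in the plane graph obtained by shrinking $\Delta$ to a point, the images of $H_1$ and $H_2$ are separated by at most $2v(D)$ edges. A minimal separating set of edges is the set crossed by a simple closed curve. This gives a curve that misses $\Delta$, separates $H_1$ from $H_2$, and meets $D$ at most $2v(D)$ times. Its sphere is c-essential by Proposition \ref{Cut}. It misses $B(\Delta)$, so it is also visible in $D'$.
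\end{proof}

We turn to hidden surfaces.

\begin{proposition}\label{Barrier}
Let $F$ be c-essential.
\begin{enumerate}
\item Suppose $F$ is standard and a region with $2m$ ends contains a core. Then $F$ can be isotoped off a visible c-essential sphere with at most $2m$ punctures.
\item Suppose $F$ can be isotoped off a visible essential sphere. Then in some standard position of $F$ a region contains a core.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $R$ be the region and $H$ the core. Let $\mathcal D$ be the set of disks $\Delta$ disjoint from $H$ such that $F$ can be isotoped into $B(\Delta)$. The surface $F$ misses a thin neighborhood of $R$ and its bubbles, so the disk complementary to $R$ belongs to $\mathcal D$. Choose $\Delta\in\mathcal D$ with fewest ends, and subject to that with fewest crossings. It has at most $2m$ ends. By Lemma \ref{Surgery}(1), $D\cap\Delta$ is neither empty nor a single arc.

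Move (M3) would give a member of $\mathcal D$ with fewer crossings, so it does not apply. Suppose (M1) or (M2) applies, and let $M$ be the corresponding disk in $B(\Delta)$. Place $F$ in $B(\Delta)$, and apply Lemma \ref{Surgery}(2) repeatedly to innermost subdisks of $M$. This gives an isotopic surface in $B(\Delta)-M$. One of the two pieces of $\Delta$ then belongs to $\mathcal D$ and has fewer ends, which is impossible. So no move applies, and by Proposition \ref{NoDisk}(1) the sphere $\partial B(\Delta)$ has no c-disk in $B(\Delta)$.

The disk complementary to $\Delta$ contains $H$. If one of its subdisks contains $H$, then the complement of that subdisk belongs to $\mathcal D$, and so has at least as many ends as $\Delta$. By Proposition \ref{NoDisk}(2), there is no c-disk on this side either. The sphere has at least four punctures by \eqref{Four}, so it is c-essential.

(2) By Lemma \ref{Normal}, $F$ has a standard position disjoint from the visible sphere. The disk of $Q$ on the side away from $F$ lies in a region of $F$, and it contains a core by Proposition \ref{Cut}.
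\end{proof}

The last ingredient controls the number of strings.

\begin{proposition}\label{Ends}
Let $F$ be a standard punctured surface of any genus with $2n$ punctures. Then every region of $F$ has at most $2n$ ends, and $F$ has at most $2n^2$ saddles.
\end{proposition}

We postpone its proof, and first deduce the theorem and a corollary.

\begin{proof}[Proof of Theorem \ref{Main}]
Parts (2) and (3) are Propositions \ref{Cut} and \ref{Flype}.

For part (1), suppose that in some standard position of $F$ a region contains a core. Then (a) holds by Propositions \ref{Barrier}(1) and \ref{Ends}. Otherwise every standard position has a saddle, by Proposition \ref{Cut}, and (b) holds. The two cases exclude each other by Proposition \ref{Barrier}(2).

In case (b), the tangles in the regions are trivial by Lemma \ref{Trivial}, and each has at most $n$ strings by Proposition \ref{Ends}. The number $r$ of crossings in the template is at most $2n+2g-2$ by Lemma \ref{Odd}. A template is determined by the planar arrangement of at most $2n^2$ saddles, their gaps and $2n$ punctures, so there are finitely many for each $n$.

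It remains to bound $b(L)$. The regions have $4n+4r$ ends in all, so their tangles have $2n+2r$ strings. View $Q$ as a horizontal plane. Raise the tangles on one side of $F$ above $Q$, and lower the others below it. As they are trivial, we can arrange that each string has exactly one critical point of the height function. Each of the $2n$ arcs through a puncture joins a raised tangle to a lowered one, and can be made monotone. Each of the $2r$ overpasses and underpasses of the template joins tangles on the same side of $F$, and needs one critical point. Hence $2b(L)\le 2n+4r$, and $b(L)\le n+2r\le 5n+4g-4$.
\end{proof}

\begin{corollary}\label{Euler}
Suppose there is an essential punctured surface $F$ with $\chi(F-L)=2-2n$, for instance an essential $n$-string decomposition or a closed essential surface of genus $n$ in $S^3-L$. Then either $v(D)\le n$, or $D$ is a pseudo-Montesinos diagram of order at most $n$ and $b(L)\le5n-4$.
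\end{corollary}

\begin{proof}
Among all essential punctured surfaces, choose $F'$ to minimize $-\chi(F'-L)$, and then the genus. Suppose $F'$ has a punctured c-disk. Compressing along it gives either one surface of smaller genus, or two surfaces whose complements of $L$ each have negative Euler characteristic. The total Euler characteristic in $S^3-L$ is unchanged. The new surfaces are essential, because their fundamental groups are those of the pieces of $F'-L$ cut along an essential curve. This contradicts the choice of $F'$, so $F'$ is c-essential. If it has genus $g'$ and $2n'$ punctures, then $n'+g'\le n$. Now apply Theorem \ref{Main}(1).
\end{proof}

Let $t(L)$ be the least number of strings in an essential decomposition of $L$, visible or not. The corollary shows that $t(L)=v(D)$ whenever $b(L)>5t(L)-4$. In that range $t(L)$ is half the size of a smallest cut between two cores of $D$.

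We finish the section with the postponed proof.

\begin{proof}[Proof of Proposition \ref{Ends}]
We may assume that $F$ has a saddle. Fix a region $R$. Each puncture on a gap adjacent to $R$ accounts for exactly one end of $R$. So it suffices to assign to the corners of $R$ distinct punctures that lie on gaps not adjacent to $R$.

\smallskip
\noindent\textit{Step 1: no overpass has a corner of $R$ at both of its endpoints.} Suppose one does. Join the two endpoints by a path through $R$, and close it up by a path across the lower hemisphere. This loop in $S_-$ crosses each lower arc of the bubble once, and meets the lower curves nowhere else. It must cross each lower curve an even number of times. So some lower curve meets the bubble twice, which is impossible.

\smallskip
\noindent\textit{Step 2: a successor map.} View $R$ as a subset of $S_+$. The \textit{outside} of an upper curve is the side containing $R$. Orient each upper curve with its outside on the left, and define its \textit{depth} to be the number of other upper curves separating it from $R$. A gap adjacent to $R$ lies on a curve of depth zero and has $R$ on its left. Call an upper arc \textit{outer} if the overpass of its bubble lies outside its curve, and \textit{inner} otherwise.

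The \textit{successor} of an outer arc is the next puncture or upper arc along its curve. If this is an upper arc, then the gap between them has no punctures, and the successor is inner by (P).

The \textit{successor} of an inner arc $a$ is the other upper arc $a'$ of the same saddle. Let $C$ and $C'$ be the curves containing $a$ and $a'$. A path from $a$ to $a'$ across the overpass starts toward the inside of $C$, and it meets $C\cup C'$ only at its endpoints, since $F$ is standard. Thus $C'$ lies inside $C$, and the overpass lies outside $C'$. So $a'$ is outer and lies on a curve of greater depth.

The successor map is injective. Starting from any upper arc and taking successors, the depth increases at every second step, so we eventually reach a puncture. Call this sequence the \textit{chain} of the arc. By injectivity, two chains end at the same puncture only if one contains the other.

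\smallskip
\noindent\textit{Step 3: a chain for each corner.} Consider an over-corner of $R$. Its overpass lies outside every upper curve, so all upper arcs of this bubble are outer, and none of them is a successor. The two upper arcs of the top saddle both have the overpass on their left, so they run in opposite directions. Assign to the corner the one that runs away from it. The gap following this arc has on its left the region at the other endpoint of the overpass. By Step 1, this gap is not adjacent to $R$.

To an under-corner of $R$, assign the nearest upper arc in its bubble. This arc separates the corner from the overpass. So it is inner and lies on a curve of depth zero, and the gap preceding it is adjacent to $R$.

Different corners are assigned different arcs. We claim that no assigned arc occurs in the chain of another. This is clear for the arc of an over-corner, which is not a successor. The arc of an under-corner has depth zero, so it could only occur as the immediate successor of the arc of an over-corner. The gap between the two arcs would then be both adjacent and not adjacent to $R$. This proves the claim, and so the chains of the assigned arcs end at distinct punctures.

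Each of these punctures lies either on a curve of positive depth, or on the gap following the arc of an over-corner. In neither case is its gap adjacent to $R$. Hence $R$ has at most $2n$ ends.

\smallskip
Finally, there are at most $2n$ maximal chains. Each has at most two arcs on each upper curve, and there are at most $n$ upper curves by Lemma \ref{Odd}. So there are at most $4n^2$ upper arcs, and at most $2n^2$ saddles.
\end{proof}

\section{Tangle decompositions with two or three strings}\label{Small}

Suppose a standard surface has at most one saddle in each bubble. Shrinking these bubbles to points turns the set $K$ into a 4-valent plane graph. Label each edge with its number of punctures.

The template is recovered from this labeled graph as follows. Put a crossing at each vertex, with one strand end pointing into each of the four adjacent faces. Draw $p$ parallel strands across each edge labeled $p$. A face with $j$ sides whose labels add up to $q$ is then filled by a tangle with $(j+q)/2$ strings.

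\begin{theorem}\label{Three}
Suppose $L$ has an essential decomposition with at most three strings, or $S^3-L$ contains a closed essential surface of genus two or three. Then either $v(D)\le3$, or $D$ is obtained by inserting trivial tangles into the template of one of the following graphs.
\begin{itemize}
\item[(I)] Two vertices joined by four edges, all labeled $1$. There are four rational tangles.
\item[(II)] The same graph with labels $1,1,1,3$. There are two rational tangles and two 3-string tangles.
\item[(III)] A triangle with every side doubled, all labels being $1$. There are three rational tangles and two 3-string tangles.
\item[(IV)] A square with two opposite sides tripled. These six edges are labeled $1$ and the other two are labeled $0$. There are four rational tangles and two 3-string tangles.
\end{itemize}
The only template of order two is (I).
\end{theorem}

\begin{proof}
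By Corollary \ref{Euler}, it suffices to classify the graphs of standard surfaces with $s>0$ saddles and at most six punctures. By Lemma \ref{Odd}, we have $s\ge2$ and there are two or three upper curves. A bubble with two saddles would meet four upper curves, so each bubble has at most one. If an upper curve is innermost, the overpasses at its arcs all lie on one side of it, and all its gaps are odd by (P).

Suppose there are two upper curves. Both are innermost, and every saddle joins them. The graph is a cycle of length $s$ with all edges doubled and all labels odd. The labels add up to at most six, which gives (I), (II) or (III).

Suppose there are three upper curves, so that each has exactly two punctures. If all are innermost, then each has two gaps, and we get (III). Otherwise one of them, $C$, separates the other two. These two are innermost, so one has exactly two saddles $x,y$ and the other has exactly two saddles $x',y'$. All four saddles have their second upper arc on $C$. The two pairs cannot alternate along $C$, since by (P) the curve $C$ would then have no odd gap. So we may assume that the cyclic order is $x,y,y',x'$. By (P), the two punctures of $C$ lie between $x$ and $y$ and between $y'$ and $x'$. This is (IV).
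\end{proof}

The standard pseudo-Montesinos diagrams of \cite{HTT21} are the reduced alternating diagrams obtained from (I) by inserting rational tangles with at least one crossing each. The following corollary, together with Theorem \ref{Main}(3), therefore contains \cite[Theorem 3.1]{HTT21}.

\begin{corollary}\label{Two}
Suppose $L$ has a Conway sphere. If $D$ is a standard pseudo-Montesinos diagram, then $v(D)=\infty$. Otherwise $v(D)=2$.
\end{corollary}

\begin{proof}
A Conway sphere is c-essential, since by parity the boundary of a once-punctured disk cuts off a single puncture. Take one of least complexity in its isotopy class, and suppose $v(D)\ne2$. By Theorems \ref{Main} and \ref{Three}, it exhibits $D$ as template (I) filled with rational tangles. If a region had no crossing, then a corner would be joined directly to a neighboring puncture. Sliding this puncture along $L$ past the axis of the bubble would remove a saddle. So $D$ is a standard pseudo-Montesinos diagram.

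Conversely, let $D$ be such a diagram. By Proposition \ref{NoDisk}(2) and \eqref{Four}, none of its four rational tangles contains a core. Suppose $D$ has two disjoint cores. By Lemma \ref{Share}, no tangle meets both. Shrink each tangle to a point, so that $D$ becomes an octahedron with the two crossings of the template as poles. The cores become disjoint connected subgraphs, each with at least one edge and no cut edge. Each contains a cycle, so they are two disjoint triangles. Each triangle contains a pole and uses only two adjacent edges there, which is impossible for a core. So $v(D)=\infty$ by Theorem \ref{Main}(2).
\end{proof}

\section{Tangle decompositions of great circle diagrams}\label{Great}

Let $n\ge2$. Draw $n+1$ great circles on the round sphere $Q$, no three through a point, and choose the crossings to be alternating. Call the diagram $D_n$ and the link $L_n$.

\begin{theorem}\label{Circles}
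The link $L_n$ is prime and non-split, and has a c-essential sphere with $2n$ punctures. No essential decomposition, with any number of strings, is visible in any reduced alternating diagram of $L_n$.
\end{theorem}

We use the following criterion. Like Proposition \ref{NoDisk}(1), it is of the kind studied by Menasco in \cite{Me85}, where the hidden Conway sphere is treated. We give a direct proof.

\begin{proposition}\label{Hidden}
Let $F$ be a standard punctured surface with at least one saddle, at most one saddle in each bubble, and exactly one puncture on each gap. If all regions of $F$ are solid, then $F$ is c-essential.
\end{proposition}

\begin{proof}
By Lemma \ref{Odd}, $F$ has at least four punctures. By (P), the corners of any one region are all over-corners or all under-corners. Adjacent regions are of opposite types, so the type of a region is determined by the side of $F$ on which it lies. By symmetry it suffices to consider the side $V$ whose regions have over-corners. Each of these regions is surrounded by a lower curve, so all components of $V\cap S_-$ are disks.

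Around such a region, corners alternate with ends that lead to punctures. Since $D$ is alternating, the edges entering the region also pass alternately under and over at their first crossings. An edge entering from an over-corner passes under. Hence every edge that enters the region and passes under at its first crossing comes from an over-corner.

Suppose $E\subset V$ is a c-disk of least complexity. By Lemma \ref{Disk}, $E$ has a saddle and every lower disk of $E$ meets $\partial E$. We can therefore choose disjoint proper arcs in $E$, one for each saddle, each crossing its saddle from one lower arc to the other and otherwise lying in lower disks. These arcs cut off at least two outermost subdisks, and one of them has no puncture.

This subdisk contains exactly one upper arc $a$. The gaps at the two endpoints of $a$ are distinct, as $E$ is standard, so both run to $\partial E$. By Lemma \ref{Disk}(1), the subdisk contains no other gap. The far endpoints of the two gaps are thus joined by an arc of $\partial E$ in $B_+$, and they lie on the same upper curve of $F$.

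Suppose first that $a$ lies at a crossing inside a region. The two gaps, joined along the equator, form a proper arc in the region. This arc crosses $D$ once, on an edge that passes under at that crossing. By (S) the edge leads to an end, which must be an over-corner, and the arc ends on the two gaps of $F$ next to this corner. These lie on different upper curves, a contradiction.

So $a$ lies in a bubble that contains a saddle of $F$. By (S), a gap of $E$ leaving $a$ cuts off a triangle in $Q-D$, whose other sides lie on the equator and on the neighboring gap of $F$. Any other gap of $E$ in this triangle is parallel to the first, by Lemma \ref{Disk}(1) and because $E$ is standard. Take the innermost triangle, and extend it into the bubble as far as the axis. Pushing $E$ across it slides $\partial E$ over the center of the saddle of $F$ and removes a saddle of $E$. This contradicts minimality.
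\end{proof}

\begin{proof}[Proof of Theorem \ref{Circles}]
Let $X$ be a non-empty proper set of crossings. Each circle contributes an even number to $\delta(X)$. Suppose at most one circle contributes. The other $n$ circles meet pairwise and together contain every crossing, so all crossings would lie on one side of the cut. Hence $\delta(X)\ge4$. So $D_n$ is reduced, and $L_n$ is prime and non-split.

Take one of the circles as the equator of $Q$. Number its crossings $z_1,\dots,z_{2n}$ in order, so that it passes under at the even ones. Put one saddle at each $z_{2i}$. Join the saddles at $z_{2i}$ and $z_{2i+2}$ by two gaps parallel to this circle, one just north of it and one just south. Each gap has one puncture, next to $z_{2i+1}$. There are $n$ upper curves, one around each odd crossing, and two lower curves, one on each side of the circle. Capping them with disks gives a standard surface $F$ with $2n$ punctures and Euler characteristic $(n+2)-n=2$.

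Of the regions of $F$, $n$ contain a single crossing. Each of the other two contains $n$ arcs that cross pairwise. There, an edge between two crossings lies on the triangle formed by the three arcs through those crossings, so it is not a cut edge. All regions are thus solid, and $F$ is a c-essential sphere by Proposition \ref{Hidden}.

For the last claim, by Theorem \ref{Main}(2) and (3), it suffices to show that any two cores of $D_n$ meet. We use Frankel's argument for positively curved manifolds \cite{Fr}. Suppose $H_1$ and $H_2$ are disjoint cores, and let $\gamma$ be a shortest geodesic between them. Every point of a core lies in the interior of a geodesic segment contained in that core. So $\gamma$ has length less than $\pi$, and it is perpendicular to such a segment at each endpoint. The two segments lie on great circles perpendicular to the great circle of $\gamma$, and such circles converge on either side of it. Moving both endpoints slightly to the same side therefore shortens $\gamma$, a contradiction.
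\end{proof}

\begin{example}
The link $L_2$ is the Borromean rings. The diagram $D_3$ is the cuboctahedron, and the sphere constructed above has template (III). In general $L_n$ has $n+1$ components, so $b(L_n)\ge n+1$. The bound $5n-4$ in Corollary \ref{Euler} therefore has the right order of growth. Since $v(D_n)=\infty$, the same corollary gives $(n+5)/5\le t(L_n)\le n$. Thus there are alternating links whose essential decompositions are all hidden, and whose simplest essential decomposition has arbitrarily many strings.
\end{example}

\end{document}
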